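\documentclass[12pt,tbtags,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Concave}{\mathfrak{C}}
\newcommand{\ConcaveNorm}{\mathfrak{C}_{\mathrm{norm}}}
\newcommand{\ConcaveEq}{\mathfrak{C}_{\mathrm{eq}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Concave shifts: a short proof]{A short proof of the complete Nevanlinna--Pick property for concave shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-zero reproducing kernel Hilbert space of holomorphic functions on the unit disc which is preserved by both shifts. Luo and Rydhe recently proved that such a space has the complete Nevanlinna--Pick (CNP) property as soon as its forward shift is concave. We give a short and elementary proof. After averaging the kernel with the Szeg\H{o} kernel, we show that the error term in a strengthened CNP inequality can always be reduced by a fixed factor, and so must vanish. We also give a lighter version of their counterexample for logarithmically concave shifts.
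\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ denotes a non-zero \emph{reproducing kernel Hilbert space} (RKHS) of holomorphic functions on the unit disc $\D$. Its kernel is $K$, and $k_w=K(\cdot,w)$. The spaces of interest are invariant under the two shifts
\[
(M_zf)(z)=zf(z),\qquad (Lf)(z)=\frac{f(z)-f(0)}{z}.
\]
On such a space $M_z$ has closed graph, and therefore defines a bounded operator $T$. We put $\Delta=T^*T-I$.

One calls $\HH$ a \emph{complete Nevanlinna--Pick} (CNP) space if $K$ has no zeros and
\begin{equation}\label{eq:CNP}
F(z,w)=1-\frac{K(z,\alpha)K(\alpha,w)}{K(\alpha,\alpha)K(z,w)}
\end{equation}
is positive semi-definite for some, or equivalently every, $\alpha\in\D$. Through the work of McCullough~\cite{Mc94}, Quiggin~\cite{Qu93}, and Agler and McCarthy~\cite{AM00}, this condition is known to govern the validity of the matrix-valued Pick theorem, see~\cite[Chapter~7]{AM02}.

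The condition is hard to check when a space is given by its norm, since one must first pass to the kernel and then take a pointwise reciprocal. Shimorin~\cite{Sh02} overcame this for the Dirichlet type spaces $D(\mu)$ of Richter~\cite{Ri91} and Aleman~\cite{Al93}. On those spaces $T$ is \emph{concave}, that is,
\[
T^{*2}T^2-2T^*T+I\le0.
\]
A weaker requirement is that $T$ be \emph{logarithmically concave}, that is, $T^{*2}T^2\le(T^*T)^2$.

\begin{question}[Shimorin~\cite{Sh02}]\label{q:Shimorin}
Among spaces invariant under $M_z$ and $L$, is concavity of $T$ enough for the CNP property? Is logarithmic concavity enough?
\end{question}

Luo and Rydhe settled both parts in \cite[Theorems~1.3 and~1.2]{LR}.

\begin{theorem}[Luo--Rydhe]\label{thm:main}
If $\HH$ is invariant under $M_z$ and $L$, and $T$ is concave, then $\HH$ is CNP.
\end{theorem}

\begin{theorem}[Luo--Rydhe]\label{thm:example}
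Some space $\HH$, invariant under $M_z$ and $L$, fails to be CNP even though $T$ is logarithmically concave and $\Delta$ is a positive operator of rank~$3$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The argument in \cite{LR} starts from a de~Branges--Rovnyak model, and first treats the case where $\Delta$ has finite rank and the compression of $T$ to $\ran\Delta$ is nilpotent. This is done by induction along a chain of rank-one extensions, with each step resting on operator inequalities for a completely positive map. The general case then requires a second model of $\HH$, density of polynomials in both models, and a weak compactness argument for the kernels of nilpotent approximants. None of these steps is needed below. To describe what replaces them, we borrow two pieces of notation from \cite{LR} and add a third.

\begin{definition}
Let $\HH$ be invariant under $M_z$ and $L$.
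\begin{enumerate}
\item $\HH\in\Concave$ means that $T$ is concave.
\item $\HH\in\ConcaveNorm$ means that $\HH\in\Concave$ and $k_0=1$.
\item $\HH\in\ConcaveEq$ means that $\HH\in\ConcaveNorm$ and $\HH$ is the Hardy space $H^2$ with an equivalent norm.
\end{enumerate}
\end{definition}

Rescaling the kernel leads from $\Concave$ to $\ConcaveNorm$, and averaging it with the Szeg\H{o} kernel leads to $\ConcaveEq$. For $\HH\in\ConcaveEq$, we must show that each matrix $A=[F(w_i,w_j)]_{i,j=1}^n$ is positive semi-definite, where $F=1-1/K$. The idea is to ask for more, while allowing an error $t\ge0$:
\begin{equation}\label{eq:admissible}
\Big|\sum_{j=1}^n a_jF(z,w_j)\Big|^2\le\langle(A+tI)a,a\rangle_{\C^n}
\qquad(z\in\D,\ a\in\C^n).
\end{equation}
This holds for large $t$. We show that it implies the same bound for the \emph{multiplier} norm of $\sum_ja_jF(\cdot,w_j)$, with $t$ replaced by $(1-\eta)t$ for a fixed $\eta>0$. Multiplier norms dominate supremum norms, so the least possible $t$ is zero.

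Some of the ingredients have a history. Applying von Neumann's inequality to the contraction $\Delta^{1/2}f\mapsto\Delta^{1/2}Tf$ is an idea from \cite[Lemmas~5.5 and~5.6]{LR}. Lemma~\ref{lem:normalize} is an elementary consequence of the model in \cite[Theorem~4.6]{LGR}, compare \cite[Lemma~5.1]{LR}, but we prove it directly. Telescoping along the backward shift goes back to Richter~\cite{Ri88}. Our passage from a pointwise bound to a multiplier bound is inspired by the theorem that extremal functions in Dirichlet type spaces are contractive multipliers~\cite{RS92,Al93,Sh98}.

Section~\ref{sec:Preliminaries} states the classical results that we use, and Section~\ref{sec:Proof} contains the proof of Theorem~\ref{thm:main}. To cover all of Question~\ref{q:Shimorin}, we prove Theorem~\ref{thm:example} in Section~\ref{sec:Log}, which is independent of the rest.

\section{Preliminaries}\label{sec:Preliminaries}

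Norms and inner products without a subscript are those of $\HH$. For two kernels, $K_1\preceq K_2$ means that $K_2-K_1$ is positive semi-definite. The kernel of $H^2$ is the Szeg\H{o} kernel $S(z,w)=(1-z\overline w)^{-1}$.

Apart from basic facts about $H^2$, we rely on three classical results. The first two are due to Aronszajn~\cite[Part~I]{Ar50}, and concern RKHSs $\HH_1,\HH_2$ with kernels $K_1,K_2$. If $K_1\preceq cK_2$ for some $c>0$, then $\HH_1$ is boundedly contained in $\HH_2$. If $0<\varepsilon<1$, then $(1-\varepsilon)K_1+\varepsilon K_2$ is the kernel of $\HH_1+\HH_2$, with the squared norm of $f$ given by
\begin{equation}\label{eq:sum}
\min\big\{(1-\varepsilon)\|g\|_{\HH_1}^2+\varepsilon\|h\|_{\HH_2}^2 : f=(1-\varepsilon)g+\varepsilon h\big\}.
\end{equation}
The third is von Neumann's inequality for rows, see \cite[Chapter~3]{Pa02}. If $C$ is a contraction on a Hilbert space $E$, and $\varphi_1,\ldots,\varphi_n$ are polynomials with $\sum_j|\varphi_j|^2\le1$ on $\D$, then
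\begin{equation}\label{eq:vN}
\Big\|\sum_j\varphi_j(C)x_j\Big\|_E^2\le\sum_j\|x_j\|_E^2\qquad(x_1,\ldots,x_n\in E).
\end{equation}

Let $\HH$ be invariant under $M_z$ and $L$. Applying a suitable power of $L$ to a non-zero function produces $f\in\HH$ with $f(0)\ne0$. The identity $f=f(0)+zLf$ then shows that $1\in\HH$, so $K(z,z)>0$ for all $z\in\D$. The same identity gives $\ran T=\{k_0\}^\perp$. When $k_0=1$, its two terms are orthogonal, and hence
\begin{equation}\label{eq:zL}
\|zLf\|\le\|f\|\qquad(f\in\HH).
\end{equation}

Finally, note that
\begin{equation}\label{eq:Delta}
\langle\Delta f,g\rangle=\langle zf,zg\rangle-\langle f,g\rangle.
\end{equation}
Concavity can be written either as $T^*\Delta T\le\Delta$, or as
\begin{equation}\label{eq:concave}
\|f\|^2+\|z^2f\|^2\le2\|zf\|^2\qquad(f\in\HH).
\end{equation}
It forces $\Delta\ge0$, because the non-negative concave sequence $(\|z^mf\|^2)_{m\ge0}$ must be non-decreasing~\cite[Lemma~1]{Ri88}.

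\section{Proof of Theorem~\ref{thm:main}}\label{sec:Proof}

We begin with the reductions from $\Concave$ to $\ConcaveNorm$, and from $\ConcaveNorm$ to $\ConcaveEq$.

\begin{lemma}\label{lem:normalize}
Let $\HH\in\Concave$ and $u=k_0/\|k_0\|$. Then $u$ has no zeros, and $K(z,w)/\big(u(z)\overline{u(w)}\big)$ is the kernel of a space in $\ConcaveNorm$. If $\HH\in\ConcaveNorm$, then $K\preceq S$, and $k_w,1/k_w\in H^\infty$ for every $w\in\D$.
\end{lemma}

\begin{proof}
Since $T^*T\ge I$, the polar decomposition of $T$ shows that $TT^*$ dominates the orthogonal projection onto $\ran T=\{u\}^\perp$. Testing this on linear combinations of kernel functions, and using $T^*k_w=\overline wk_w$, we get
\[
R(z,w):=u(z)\overline{u(w)}-(1-z\overline w)K(z,w)\succeq0.
\]
In particular $|u(z)|^2>R(z,z)\ge0$, so $u$ has no zeros.

Give $\{f/u:f\in\HH\}$ the norm which makes $f\mapsto f/u$ unitary. This space has the stated kernel, which equals $1$ at $w=0$, and its forward shift is unitarily equivalent to $T$. It is $L$-invariant because $uL(f/u)=Lf-\frac{f(0)}{u(0)}Lu\in\HH$.

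If $\HH\in\ConcaveNorm$, then $u=1$ and $K=(1-R)S$. Thus $S-K=RS\succeq0$. Moreover, $|R(z,w)|^2\le R(z,z)R(w,w)\le R(w,w)<1$, so $|k_w|$ is bounded and bounded away from zero.
\end{proof}

\begin{lemma}\label{lem:average}
If $\HH\in\ConcaveNorm$ and $0<\varepsilon<1$, then $K_\varepsilon=(1-\varepsilon)K+\varepsilon S$ is the kernel of a space in $\ConcaveEq$.
\end{lemma}

\begin{proof}
Clearly $K_\varepsilon(z,0)=1$. Since $\varepsilon S\preceq K_\varepsilon\preceq S$, the corresponding space is $H^2$ with an equivalent norm $\|\cdot\|_\varepsilon$, and so it is invariant under both shifts. Given $f\in H^2$, let $zf=(1-\varepsilon)g+\varepsilon h$, with $g\in\HH$ and $h\in H^2$, be the optimal decomposition of $zf$ in \eqref{eq:sum}. Then $f=(1-\varepsilon)Lg+\varepsilon Lh$. By \eqref{eq:sum}, \eqref{eq:concave} and \eqref{eq:zL},
\begin{align*}
\|f\|_\varepsilon^2+\|z^2f\|_\varepsilon^2
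&\le(1-\varepsilon)\big(\|Lg\|^2+\|z^2Lg\|^2\big)+2\varepsilon\|Lh\|_{H^2}^2\\
&\le2(1-\varepsilon)\|g\|^2+2\varepsilon\|h\|_{H^2}^2
=2\|zf\|_\varepsilon^2.\qedhere
\end{align*}
\end{proof}

On a space in $\ConcaveEq$, every $H^\infty$ function is a bounded multiplier. The next lemma restates \eqref{eq:vN} in this setting.

\begin{lemma}\label{lem:vN}
Let $\HH\in\ConcaveEq$ and $\varphi_1,\ldots,\varphi_n\in H^\infty$. Suppose $B$ is a Hermitian matrix with $|\sum_ja_j\varphi_j(z)|^2\le\langle Ba,a\rangle_{\C^n}$ for all $z\in\D$ and $a\in\C^n$. Then
\[
\Big\|\Delta^{1/2}\sum_j\varphi_jf_j\Big\|^2\le\sum_{i,j}B_{ij}\langle\Delta f_j,f_i\rangle\qquad(f_1,\ldots,f_n\in\HH).
\]
\end{lemma}

\begin{proof}
The hypothesis gives $B\ge0$. By considering $B+\delta I$ and letting $\delta\downarrow0$, we may assume that $B$ is invertible. Replacing the row $(\varphi_j)$ by $(\varphi_j)B^{-1/2}$, and the column $(f_j)$ by $B^{1/2}(f_j)$, we may assume that $B=I$. Then $\sum_j|\varphi_j|^2\le1$.

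Since $T^*\Delta T\le\Delta$, there is a contraction $C$ on $\overline{\ran\Delta^{1/2}}$ with $C\Delta^{1/2}=\Delta^{1/2}T$. If the $\varphi_j$ are polynomials, the assertion is therefore \eqref{eq:vN} with $x_j=\Delta^{1/2}f_j$. In general, the Ces\`aro means $\sigma_m\varphi_j$ are polynomials with $\sum_j|\sigma_m\varphi_j|^2\le1$, and $(\sigma_m\varphi_j)f_j\to\varphi_jf_j$ in $H^2$ by dominated convergence, hence also in $\HH$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:main}
If $\HH\in\ConcaveEq$, then $F=1-1/K\succeq0$.
\end{proposition}

\begin{proof}
Fix $w_1,\ldots,w_n\in\D$, and write
\[
\kappa_j=k_{w_j},\qquad K_{ij}=\kappa_j(w_i),\qquad A_{ij}=1-\frac1{K_{ij}},\qquad\varphi_j=F(\cdot,w_j)=1-\frac1{\kappa_j}.
\]
By Lemma~\ref{lem:normalize}, the functions $\kappa_j$, $1/\kappa_j$ and $\varphi_j$ are bounded. So the set of $t\ge0$ satisfying \eqref{eq:admissible} is non-empty and closed. Let $t$ be its least element, and put $B=A+tI$. It suffices to prove that $t=0$, for then $A\ge0$.

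Let $\omega_j$ be harmonic measure on $\partial\D$ for the point $w_j$, so that $\int p\,d\omega_j=p(w_j)$ for $p\in H^2$. Its density is bounded above and below, $\kappa_j$ is bounded, and the norms of $\HH$ and $H^2$ are equivalent. Hence there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
K_{jj}\int|f/\kappa_j|^2\,d\omega_j\ge\eta\|f\|^2\qquad(f\in\HH,\ 1\le j\le n).
\end{equation}

For $p=(p_1,\ldots,p_n)\in(H^2)^n$, put
\[
G_p=\sum_j(\kappa_j-1)p_j=\sum_j\varphi_j\kappa_jp_j,
\]
and define a bounded Hermitian form on $(H^2)^n$ by
\begin{equation}\label{eq:Omega}
\Omega(p,q)=\sum_{i,j}B_{ij}\langle\kappa_jp_j,\kappa_iq_i\rangle-\langle G_p,G_q\rangle-t\sum_jK_{jj}\int p_j\overline{q_j}\,d\omega_j.
\end{equation}
We abbreviate $\Omega(p,p)$ to $\Omega(p)$. This form has two properties.

\emph{First, $\Omega(p,q)=0$ whenever $q$ is constant.} It is enough to let $q$ be the $i$th standard basis vector of $\C^n$. Then $G_q=k_{w_i}-k_0$. Also $G_p(0)=0$, because $\kappa_j(0)=1$. The reproducing property gives
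\[
\Omega(p,q)=\sum_jB_{ij}K_{ij}p_j(w_i)-\sum_j(K_{ij}-1)p_j(w_i)-tK_{ii}p_i(w_i),
\]
and this vanishes since $B_{ij}K_{ij}=K_{ij}-1+t\delta_{ij}K_{ii}$.

\emph{Second, $\Omega(zp)\ge\Omega(p)$.} Multiplication by $z$ does not change the integrals in \eqref{eq:Omega}. By \eqref{eq:Delta}, with $f_j=\kappa_jp_j$,
\[
\Omega(zp)-\Omega(p)=\sum_{i,j}B_{ij}\langle\Delta f_j,f_i\rangle-\Big\|\Delta^{1/2}\sum_j\varphi_jf_j\Big\|^2.
\]
This is non-negative by \eqref{eq:admissible} and Lemma~\ref{lem:vN}.

Let $L$ act on each coordinate. As $p=p(0)+zLp$, the two properties yield $\Omega(p)=\Omega(zLp)\ge\Omega(Lp)$. We iterate, and use that $L^mp\to0$ in $(H^2)^n$, to obtain
\begin{equation}\label{eq:positive}
\Omega(p)\ge\lim_{m\to\infty}\Omega(L^mp)=0.
\end{equation}

Now let $a\in\C^n$, $\varphi=\sum_ja_j\varphi_j$, and $f\in\HH$. Choose $p_j=a_jf/\kappa_j$, so that $G_p=\varphi f$. By \eqref{eq:positive} and \eqref{eq:eta},
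\begin{align*}
\|\varphi f\|^2&\le\langle Ba,a\rangle_{\C^n}\|f\|^2-t\sum_j|a_j|^2K_{jj}\int|f/\kappa_j|^2\,d\omega_j\\
&\le\big\langle\big(A+(1-\eta)tI\big)a,a\big\rangle_{\C^n}\|f\|^2.
\end{align*}
Take $f=k_z/\|k_z\|$, for which $|\varphi(z)|=|\langle\varphi f,f\rangle|\le\|\varphi f\|$. We find that \eqref{eq:admissible} holds with $(1-\eta)t$ in place of $t$. By minimality, $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rescaling in Lemma~\ref{lem:normalize} does not affect \eqref{eq:CNP}, so we may assume that $\HH\in\ConcaveNorm$. By the same lemma, $K$ has no zeros. Lemma~\ref{lem:average} and Proposition~\ref{prop:main} give
\[
1-\frac1{(1-\varepsilon)K+\varepsilon S}\succeq0\qquad(0<\varepsilon<1).
\]
Letting $\varepsilon\to0$, we obtain $1-1/K\succeq0$. This is the CNP condition with $\alpha=0$.
\end{proof}

\section{Logarithmically concave operators}\label{sec:Log}

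The example below is of the same type as the one in \cite[Section~4]{LR}, and it too fails the CNP condition at the third order Taylor coefficients. We shorten the arithmetic by using a local coordinate, and by prescribing the Cauchy dual $T(T^*T)^{-1}$ instead of $T$. For Cauchy duals and their connection with hyponormality, see \cite{Sh01,Ch07}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $e_0,e_1,\ldots$ be the standard basis of $\ell^2$. For $0<a<2$, $b>3$ and $N>0$, define $V$ by
\[
Ve_0=ae_1,\qquad Ve_1=e_1+3e_2,\qquad Ve_2=2e_1+3e_2+be_3,
\]
and $Ve_m=Ne_{m+1}$ for $m\ge3$. Then $V$ is bounded below, $\ran V=\{e_0\}^\perp$, and
\[
V^*V-VV^*=\begin{pmatrix}
a^2&a&2a&0\\
a&5-a^2&2&-2b\\
2a&2&b^2-5&-3b\\
0&-2b&-3b&N^2-b^2
\end{pmatrix}\oplus0.
\]
The upper left $3\times3$ block equals $v^*v+\operatorname{diag}(0,4-a^2,b^2-9)$, where $v$ is the row $(a,1,2)$, and so it is positive definite. Given $a$ and $b$, we can therefore take $N$ so large that $W=V/N$ satisfies $WW^*\le W^*W\le I$, with $I-W^*W$ of rank $3$.

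For $x\in\ell^2$ and $z\in\D$, put $\widehat x(z)=\sum_{m\ge0}\langle x,W^me_0\rangle_{\ell^2}z^m$. The vectors $e_0,We_0,\ldots,W^me_0$ have the same span as $e_0,\ldots,e_m$, so $x\mapsto\widehat x$ is injective. Let $\HH$ be its range, with the norm of $\ell^2$. This is a RKHS, and $L\widehat x=\widehat{W^*x}$. Let $P=(W^*W)^{-1}$ and $X=WP$. Since $W^*X=I$ and $\ran X\perp e_0$, we have $\widehat{Xx}=z\widehat x$. Thus $\HH$ is invariant under both shifts, and $T$ is unitarily equivalent to $X$.

As $X^*X=P$, the operator $\Delta$ is positive of rank $3$. The inequality $WW^*\le P^{-1}$ says that $\|P^{1/2}W\|\le1$, whence
\[
X^{*2}X^2=P(W^*PW)P\le P^2=(X^*X)^2.
\]
So $T$ is logarithmically concave.

It remains to choose $a$ and $b$. We have $\widehat e_0=1$ and $\widehat e_m=O(z^m)$. Hence $K=1+Y$, where $Y(z,w)=\sum_{m\ge1}\widehat e_m(z)\overline{\widehat e_m(w)}$, and $k_0=1$. Computing $V^2e_0$ and $V^3e_0$, we find that with $\tau=z/N$, and up to terms of order four,
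\[
\widehat e_1=a(\tau+\tau^2+7\tau^3),\qquad\widehat e_2=a(3\tau^2+12\tau^3),\qquad\widehat e_3=3ab\tau^3.
\]
Use $\zeta=\widehat e_1(z)$ and $\xi=\widehat e_1(w)$ as coordinates near the origin. To the same order,
\[
\widehat e_2=\beta\zeta^2+\gamma\zeta^3,\qquad\widehat e_3=\delta\zeta^3,\qquad\text{where }(\beta,\gamma,\delta)=\Big(\frac3a,\frac6{a^2},\frac{3b}{a^2}\Big).
\]
In $1-1/K=Y-Y^2+Y^3-\cdots$, the coefficients of $\zeta^i\overline\xi{}^{\,j}$ with $i,j\in\{2,3\}$ thus form the matrix
\[
\begin{pmatrix}\beta^2-1&\beta\gamma\\ \beta\gamma&\gamma^2+\delta^2-2\beta^2+1\end{pmatrix}.
\]
If $\HH$ were CNP, this matrix would be positive semi-definite, being a principal block of Taylor coefficients of a positive kernel. Its determinant does not depend on $N$, and at $(a,b)=(2,3)$ it equals
\[
\frac54\cdot\frac{61}{16}-\frac{81}{16}=-\frac{19}{64}.
\]
Any $a<2$ and $b>3$ sufficiently close to these values therefore give a space which is not CNP.
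\end{proof}

\end{document}
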